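\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FG}{\mathrm{FG}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sto}{\rightsquigarrow}

\title{Undecidability of Confluence for \\ One-Rule Trace Rewriting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Trace rewriting is a form of string rewriting in which certain pairs
of letters, representing independent events, are allowed to commute. A
rewriting system is \emph{confluent} if any two computations from the
same starting point can be continued to a common result. For strings,
confluence of a system with a single rule is decidable. For traces,
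Wrathall and Diekert gave partial criteria in 1995, and the general
one-rule problem has remained open. We show that this problem is
undecidable. The result holds over a fixed trace monoid with eight
letters, and for rules of the form $\eps \to r$, which do nothing but
insert a fixed trace.

We also consider some variations. Local confluence is undecidable too,
and both problems remain undecidable when the left-hand side is
required to be a single letter. Finally, the number of steps that a
confluent rule needs in order to join two immediate successors of a
trace has no computable bound in the size of the rule.
\end{abstract}

\section{Introduction}

Two runs of a concurrent system are often regarded as equal if they
differ only in the order of independent events. The resulting
equivalence classes are called \emph{traces} \cite{Maz77,DR95}. A
trace rewriting system transforms such runs by replacing one factor by
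another. This generalises both string rewriting (where no letters
commute) and vector replacement (where all letters commute).

One of the first things to ask of a rewriting system is whether it is
confluent. For finite terminating string rewriting systems, the answer
can be found by inspecting finitely many critical pairs. For traces,
confluence is undecidable even if all rules are length-reducing
\cite{NO88,Loh98}. Those results place no limit on the number of
rules, so it is natural to ask what happens when there is just one.

Confluence of a single string rule is decidable, whether or not the
rule terminates \cite{Kur90,Wra92}. Wrathall and Diekert \cite{WD95}
extended this work to traces, obtaining criteria that are stated in
terms of self-overlaps and can be tested in linear time. Their
criteria do not cover every rule. To the best of our knowledge, it has
been open since then whether confluence of one-rule trace rewriting
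systems is decidable.

We answer this question negatively. Informally speaking, we use a rule
that inserts a trace $r$, together with a marker letter that commutes
with the beginning and the end of $r$, but not with its middle.
Inserting $r$ next to the marker passes some letters from one side of
the marker to the other. The possible net transfers form a submonoid
of a group, and confluence depends on how large this submonoid is. A
single $r$ can list any number of generators for the submonoid, which
is why one rule is enough.

Our results are as follows. The last three concern one fixed trace
monoid with eight letters.
\begin{enumerate}
\item We give a sufficient condition for confluence of an insertion
  rule $\eps \to r$ over any trace monoid.
\item We prove that confluence and local confluence of a single rule
  $\eps \to r$ are undecidable (Theorem~\ref{thm:main}).
\item We prove the same for a single rule whose left-hand side is one
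  letter (Theorem~\ref{thm:letter}).
\item We prove that, for confluent rules, there is no computable bound
  on the number of steps needed to join two immediate successors of a
  trace (Theorem~\ref{thm:bound}).
\end{enumerate}
Apart from elementary facts about traces and groups, the proofs rely
only on the existence of a finitely presented group with an
undecidable word problem.

Section~\ref{sec:background} gives a motivating example and fixes
notation. Section~\ref{sec:insertion} develops the condition for
insertion rules. In Section~\ref{sec:mirror}, we introduce a family of
rules and relate their confluence to submonoids of a group. The
reduction is completed in Section~\ref{sec:problem}, and the
variations are treated in Section~\ref{sec:variations}.
Section~\ref{sec:conclusions} compares our results with earlier work.

\section{Background}
\label{sec:background}

We begin with two small rules that illustrate the role of the marker
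(Section~\ref{sec:example}). We then recall the facts about traces
that we need (Section~\ref{sec:traces}) and state the problems
formally (Section~\ref{sec:statement}).

\subsection{Two insertion rules}
\label{sec:example}

Over strings, the rule $\eps \to r$ is always confluent, because two
insertions can be performed in either order. Over traces, one
insertion can destroy the place at which the other was to be made.

\begin{example}
  \label{ex:small}
  Take three letters $a$, $\mu$ and $\delta$, where $a$ and $\mu$
  commute and $\delta$ commutes with neither. Since $a\mu = \mu a$,
  inserting $r$ into this trace can produce both $a\,r\,\mu$ and
  $\mu\,r\,a$.

  If $r = \delta$, these two traces cannot be joined. Whatever further
  insertions are made, $a$ precedes $\mu$ in the first and follows it
  in the second.

  If $r = a\delta a$, they can be joined, because the outer letters of
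  $r$ are able to move past $\mu$. With the inserted copy of $r$
  underlined, we have
  \[
    a\,r\,\mu = aa\delta\mu a \to aa\delta\mu\,\underline{a\delta a}\,a
    \qquad\text{and}\qquad
    \mu\,r\,a = a\mu\delta aa \to a\,\underline{a\delta a}\,\mu\delta aa ,
  \]
  and the two results are the same trace. \qed
\end{example}

\subsection{Traces}
\label{sec:traces}

Let $\Sigma$ be a finite alphabet and $I \subseteq \Sigma \times
\Sigma$ a symmetric and irreflexive relation. Letters $e, e'$ are
\emph{independent} if $(e,e') \in I$ and \emph{dependent} otherwise.
The \emph{trace monoid} $\M(\Sigma,I)$ is the quotient of $\Sigma^*$
by the equations $ee' = e'e$ for $(e,e') \in I$. We write $\eps$ for
the empty word and $[w]$ for the trace represented by a word $w$,
omitting the brackets when no confusion can arise. If $t = uv$ in
$\M(\Sigma,I)$, then $u$ is a \emph{prefix} and $v$ is a \emph{suffix}
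of $t$. These terms always refer to traces. For example, if $e$ and
$e'$ are independent, then $e'$ is a prefix of $ee'$.

We use the following standard facts \cite{DR95}. Identify the $i$th
occurrence of a letter in one word with its $i$th occurrence in
another. Two words then represent the same trace iff they have the
same occurrences and order every two dependent occurrences in the same
way. In particular, erasing the same occurrences from two
representatives of a trace gives two representatives of one trace. The
order on dependent occurrences generates a partial order on all
occurrences of a trace, and the prefixes of the trace correspond to
the downward closed sets of this order. Trace monoids are
cancellative.

\subsection{Problem statement}
\label{sec:statement}

\begin{definition}
  A \emph{rule} $\ell \to r$ is a pair of traces. It defines the
  relation $u\ell v \to urv$ for all traces $u$ and $v$. We write
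  $\to^*$ for the reflexive and transitive closure of this relation,
  and call $t'$ a \emph{descendant} of $t$ if $t \to^* t'$. Two traces
  are \emph{joinable} if they have a common descendant.
\end{definition}

Given a rule, we are interested in the following two problems.
\begin{enumerate}
\item Deciding whether $t_1$ and $t_2$ are joinable whenever $t \to^*
  t_1$ and $t \to^* t_2$. \hfill (confluence)
\item Deciding whether $t_1$ and $t_2$ are joinable whenever $t \to
  t_1$ and $t \to t_2$. \hfill (local confluence)
\end{enumerate}
Every confluent rule is locally confluent. The rules that we construct
do not terminate, so we cannot appeal to Newman's Lemma for the
converse and must prove confluence directly.

\section{Insertion rules}
\label{sec:insertion}

In this section, we fix an arbitrary trace monoid $\M(\Sigma,I)$ and a
rule $\eps \to r$. Example~\ref{ex:small} shows that independent
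letters may cease to commute once something has been inserted between
them. Section~\ref{sec:paddings} introduces an equivalence on words
that is not disturbed by such insertions, and
Section~\ref{sec:criterion} uses it to establish confluence.

\subsection{Paddings}
\label{sec:paddings}

Let $D$ be the set of descendants of $\eps$. Rewriting can take place
in any context, so $uv \to^* udv$ for all traces $u, v$ and all $d \in
D$. In particular, $D$ is closed under concatenation.

\begin{definition}
  \label{def:padding}
  A \emph{padding} of a word $w = e_1 \dots e_n$ is a trace $d_0 e_1
  d_1 \dots e_n d_n$ with $d_0, \dots, d_n \in D$. For words $w$ and
  $w'$, we write $w \sto w'$ iff every padding of $w$ has a descendant
  that is a padding of $w'$. We write $w \approx w'$ iff $w \sto w'$
  and $w' \sto w$.
\end{definition}

The paddings of $\eps$ are the elements of $D$. Note that $\sto$ and
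$\approx$ are relations on \emph{words}, and two representatives of
the same trace need not be related by them.

\begin{proposition}
  \label{prop:padding}
  The following hold.
  \begin{enumerate}
  \item Any two paddings of the same word are joinable.
  \item The relation $\sto$ is reflexive and transitive, and $w \sto
    w'$ implies $uwv \sto uw'v$ for all words $u$ and $v$. Hence
    $\approx$ is a congruence on $\Sigma^*$.
  \item If $[w] = r$, then $w \approx \eps$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For part 1, the paddings $d_0 e_1 d_1 \dots e_n d_n$ and $d'_0 e_1
  d'_1 \dots e_n d'_n$ have the common descendant $d_0 d'_0\, e_1\,
  d_1 d'_1 \dots e_n\, d_n d'_n$.

  For part 2, reflexivity and transitivity follow from those of
  $\to^*$. Since $D$ contains $\eps$ and is closed under
  concatenation, the paddings of $uwv$ are exactly the products of a
  padding of $u$, a padding of $w$ and a padding of $v$. If $w \sto
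  w'$, the middle factor can be rewritten to a padding of $w'$, which
  gives a padding of $uw'v$.

  For part 3, a padding of $w$ is a descendant of $r$. It therefore
  belongs to $D$, and so $w \sto \eps$. Conversely, each $d \in D$
  rewrites to $dr$, which is a padding of $w$.
\end{proof}

\subsection{A condition for confluence}
\label{sec:criterion}

The next result says that the rule is confluent provided that
independent letters can always be exchanged by making further
insertions.

\begin{lemma}
  \label{lem:criterion}
  If $ee' \approx e'e$ for all $(e,e') \in I$, then $\eps \to r$ is
  confluent.
\end{lemma}

\begin{proof}
  By the hypothesis and Proposition~\ref{prop:padding}(2), any two
  representatives of a trace are related by $\approx$. Together with
  Proposition~\ref{prop:padding}(3), this shows that $[w] \to [w']$
  implies $w \approx w'$.

  Now suppose $[w] \to^* [w_1]$ and $[w] \to^* [w_2]$. Then $w_1 \sto
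  w$ and $w_2 \sto w$. Each $[w_i]$ is a padding of $w_i$, so it has a
  descendant that is a padding of $w$. These two paddings of $w$ are
  joinable by Proposition~\ref{prop:padding}(1).
\end{proof}

\section{Mirror rules}
\label{sec:mirror}

We now fix the trace monoid and define the rules used in the reduction
(Section~\ref{sec:construction}). Each rule determines a submonoid $F$
of a group $G$. We show that the rule is confluent if $F$ is all of
$G$ (Section~\ref{sec:sufficient}), and that it is not even locally
confluent if $F$ is disjoint from a certain translate of itself
(Section~\ref{sec:necessary}).

\subsection{The construction}
\label{sec:construction}

For the rest of the paper, let
\[
  B = \{a_1,b_1,a_2,b_2\}, \qquad A = B \cup \{\alpha,\beta\}, \qquad
  \Sigma = A \cup \{\mu,\delta\},
\]
let $I$ be the symmetric closure of
\[
  (\{a_1,b_1\} \times \{a_2,b_2\}) \;\cup\; (\{\mu\} \times A),
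\]
and let $\M = \M(\Sigma,I)$. The \emph{marker} $\mu$ commutes with
every letter of $A$. The letters $\alpha$ and $\beta$ are dependent on
every letter of $A$ and will serve as brackets. The \emph{barrier}
$\delta$ is dependent on all letters, and so confines reordering to
the blocks between its occurrences. (A letter of this kind is used,
for instance, by Dongol and Hierons \cite{DH15} to represent
quiescence.)

Writing $\FG(X)$ for the free group on $X$, we define the groups
\[
  P = \FG(a_1,b_1) \times \FG(a_2,b_2), \qquad G = P * \FG(\alpha,\beta).
\]
Independent letters of $A$ commute in $G$. Each trace over $A$
therefore has a value in $G$, which we denote by the same symbol.

\begin{definition}
  \label{def:mirror}
  Let $u_0, \dots, u_n$ be words over $A$, each beginning with
  $\alpha$, and let $c_1, \dots, c_m$ be the list of words
  \[
    u_0,\ \dots,\ u_n,\ \delta,\ \alpha,\ \beta,\ a_1,\ b_1,\ a_2,\ b_2,\
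    a_1a_2,\ a_1b_2,\ b_1a_2,\ b_1b_2 .
  \]
  The \emph{mirror rule} of $u_0, \dots, u_n$ is $\eps \to r$, where
  $r = c_1 c_2 \dots c_m\, c_m \dots c_2 c_1$.
\end{definition}

Thus $r$ does not contain $\mu$, and it has the form
\[
  r = \pi\,\delta\,\nu\,\delta\,\sigma, \qquad\text{where}\quad
  \pi = u_0 u_1 \dots u_n, \quad \sigma = u_n \dots u_1 u_0
  \quad\text{and}\quad \nu \in A^* .
\]
If $r$ is inserted just after the marker, then any prefix of $\pi$ can
move to the left of the marker. If it is inserted just before the
marker, then any suffix of $\sigma$ can move to the right. The next
definition records the net effect of such moves.

\begin{definition}
  The \emph{transfer monoid} $F$ of a mirror rule is the submonoid of
  $G$ generated by the prefixes of $\pi$ and the inverses of the
  suffixes of $\sigma$.
\end{definition}

Because $\pi$ and $\sigma$ list the $u_i$ in opposite orders, the
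contribution of each $u_i$ can be isolated.

\begin{proposition}
  \label{prop:generators}
  The monoid $F$ is generated by the prefixes of $u_0, \dots, u_n$
  together with $u_0^{-1}, \dots, u_n^{-1}$.
\end{proposition}

\begin{proof}
  Each $u_i$ begins with $\alpha$, which is dependent on all of $A$.
  Hence the prefixes of $\pi$ are the traces $u_0 \dots u_{i-1}\,p$,
  and the suffixes of $\sigma$ are the traces $s\,u_{i-1} \dots u_0$,
  where $0 \le i \le n$ and $u_i = ps$. Since
  \[
    (s\,u_{i-1} \dots u_0)^{-1} = u_0^{-1} \dots u_{i-1}^{-1}\, u_i^{-1}\, p ,
  \]
  every generator of $F$ is a product of the elements in the
  statement.

  Conversely, we show by induction on $i$ that $F$ contains $u_i^{-1}$
  and every prefix $p$ of $u_i$ (including $u_i$ itself). By the
  induction hypothesis, $F$ contains $u_j$ and $u_j^{-1}$ for $j < i$.
  The claim then follows from
  \[
    p = (u_0 \dots u_{i-1})^{-1} (u_0 \dots u_{i-1}\,p)
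    \qquad\text{and}\qquad
    u_i^{-1} = (u_{i-1} \dots u_0)(u_i u_{i-1} \dots u_0)^{-1} . \qedhere
  \]
\end{proof}

\subsection{A sufficient condition}
\label{sec:sufficient}

To apply Lemma~\ref{lem:criterion}, we work in the monoid
$\Sigma^*/{\approx}$. By Proposition~\ref{prop:padding}(2), $\sto$
induces an order on this monoid that is compatible with
multiplication. We first deal with the letters other than the marker.

\begin{proposition}
  \label{prop:units}
  For a mirror rule, every letter other than $\mu$ is invertible in
  $\Sigma^*/{\approx}$, and $ee' \approx e'e$ for all independent $e,
  e' \in A$.
\end{proposition}

\begin{proof}
  In any monoid, if $cvc$ is invertible, then $c$ has both a right
  inverse and a left inverse. So $c$ is invertible, and hence so is
  $v$. By Proposition~\ref{prop:padding}(3), $c_1 \dots c_m c_m \dots
  c_1 \approx \eps$. Applying the observation $m$ times shows that
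  $c_1, \dots, c_m$ are invertible, and this list includes every
  letter other than $\mu$.

  Now let $e \in \{a_1,b_1\}$ and $e' \in \{a_2,b_2\}$. Since $ee'$ is
  one of the $c_j$, the trace $r$ has a representative $v\,ee'\,v'$,
  and then $v\,e'e\,v'$ is another. Both words are related to $\eps$
  by $\approx$. The words $v$ and $v'$ do not contain $\mu$, so they
  are invertible and can be cancelled, leaving $ee' \approx e'e$.
\end{proof}

It follows that sending each letter of $A$ to its class defines a
homomorphism from $G$ to the group of units of $\Sigma^*/{\approx}$.
In the next proof, elements of $G$ that appear beside $\sto$ or
$\approx$ stand for their images under this homomorphism.

\begin{lemma}
  \label{lem:sufficient}
  If $F = G$, then the mirror rule is confluent.
\end{lemma}

\begin{proof}
  We claim that
  \begin{equation}
    \label{eq:transfer}
    \mu \sto g\,\mu\,g^{-1} \qquad\text{for all } g \in F .
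  \end{equation}
  This holds for $g = 1$. If it holds for $g$ and $g'$, then $\mu \sto
  g \mu g^{-1} \sto g g' \mu\, g'^{-1} g^{-1}$. It therefore suffices
  to check the generators of $F$. Let $d_0\, \mu\, d_1$ be any padding
  of $\mu$.

  Suppose the word $p$ represents a prefix of $\pi$, and choose a word
  $v$ with $[pv] = r$. Then $pv \approx \eps$, so $v \approx p^{-1}$.
  Since $\mu$ commutes with $p$ in $\M$, we have
  \[
    d_0\,\mu\,d_1 \;\to\; d_0\,\mu\,pv\,d_1 \;=\; d_0\,p\,\mu\,v\,d_1 ,
  \]
  and the result is a padding of the word $p \mu v$. Thus $\mu \sto p
  \mu p^{-1}$.

  Suppose the word $s$ represents a suffix of $\sigma$, and choose a
  word $v$ with $[vs] = r$. Then $v \approx s^{-1}$ and
  \[
    d_0\,\mu\,d_1 \;\to\; d_0\,vs\,\mu\,d_1 \;=\; d_0\,v\,\mu\,s\,d_1 .
  \]
  Thus $\mu \sto s^{-1} \mu s$, which proves (\ref{eq:transfer}).

  Let $e \in A$. Since $F = G$, we can apply (\ref{eq:transfer}) to
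  both $e$ and $e^{-1}$, obtaining
  \[
    \mu e \sto (e \mu e^{-1})\,e \approx e\mu
    \qquad\text{and}\qquad
    e\mu \sto e\,(e^{-1} \mu e) \approx \mu e .
  \]
  Hence $e\mu \approx \mu e$. The remaining independent pairs are
  covered by Proposition~\ref{prop:units}, so
  Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{A necessary condition}
\label{sec:necessary}

We now show that no transfers other than those in $F$ are possible.
The idea is to measure the position of the marker by evaluating, in a
group, the part of the trace to its left. Insertions far from the
marker should not affect this value, so we need a group in which $r$
is trivial but $G$ is still embedded.

\begin{proposition}
  \label{prop:group}
  There are a group $\widehat{G}$ containing $G$ and a homomorphism $h
  : \M \to \widehat{G}$ such that $h(e) = e$ for all $e \in A$ and
  $h(\mu) = h(r) = 1$.
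\end{proposition}

\begin{proof}
  Let $\widehat{G} = (G \times G) \rtimes \langle\tau\rangle$, where
  $\tau$ has order two and exchanges the coordinates, and identify $g
  \in G$ with $(g,g)$. Every $g \in G$ has a square root in
  $\widehat{G}$, namely $(g,1)\tau$. Let $\theta$ be a square root of
  $\pi^{-1}\sigma^{-1}\nu$. Define $h$ on $A \cup \{\mu\}$ as in the
  statement and put $h(\delta) = \theta\nu^{-1}$. Independent letters
  have commuting images, so $h$ is well defined on $\M$. Finally,
  \[
    h(r) = \pi\,(\theta\nu^{-1})\,\nu\,(\theta\nu^{-1})\,\sigma
         = \pi\,\theta^2\,\nu^{-1}\sigma = 1 . \qedhere
  \]
\end{proof}

For a trace $t$ with exactly one occurrence of $\mu$, we define
\[
  \Pos(t) = \{\, h(u) \mid t = u\,\mu\,v \text{ for traces } u, v \,\} .
\]
This set is never empty. Since $r$ does not contain $\mu$, it is also
defined for all descendants of $t$.

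\begin{proposition}
  \label{prop:position}
  If $t$ has exactly one occurrence of $\mu$ and $t \to^* t'$, then
  $\Pos(t') \subseteq \Pos(t)\,F$.
\end{proposition}

\begin{proof}
  As $F$ is a monoid, it suffices to consider one step. Let $t = t_1
  t_2$ and $t' = t_1\,\pi\delta\nu\delta\sigma\,t_2$, and take any
  factorisation $t' = u' \mu v'$. Erasing the inserted occurrences
  from $u'$ and $v'$ gives traces $u$ and $v$ with $t = u \mu v$. We
  show that $h(u') \in h(u)\,F$.

  First suppose that $\mu$ occurs in $t_1$. Then $\mu$ precedes the
  first inserted $\delta$, which in turn precedes every occurrence in
  $\nu\delta\sigma t_2$. So all occurrences in $u'$ come from $t_1$ or
  from $\pi$. Those from $t_1$ form $u$. Those from $\pi$ are downward
  closed in $\pi$, and hence form a prefix $p$ of $\pi$. Dependent
  occurrences are ordered in $u'$ as they are in $t_1\pi$, so $u' =
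  up$ and $h(u') = h(u)\,p$.

  Now suppose that $\mu$ occurs in $t_2$. The symmetric argument,
  using the second inserted $\delta$, shows that $v' = sv$ for a
  suffix $s$ of $\sigma$. Since $h(r) = h(\mu) = 1$, we have
  \[
    h(u')\,s\,h(v) = h(t') = h(t) = h(u)\,h(v),
  \]
  and therefore $h(u') = h(u)\,s^{-1}$.
\end{proof}

As in Example~\ref{ex:small}, the trace $a_1\mu = \mu a_1$ rewrites in
one step to both $a_1 r \mu$ and $\mu r a_1$.

\begin{lemma}
  \label{lem:necessary}
  If $a_1F \cap F = \emptyset$, then $a_1 r \mu$ and $\mu r a_1$ are
  not joinable. In particular, the mirror rule is not locally
  confluent.
\end{lemma}

\begin{proof}
  If $\mu r a_1 = u \mu v$, then $u$ contains no $\delta$ and so is a
  prefix of $\pi$. Hence $\Pos(\mu r a_1) \subseteq F$. If $a_1 r \mu
  = u \mu v$, then $v$ contains no $\delta$ and so is a suffix of
  $\sigma$, and $h(u) = a_1 v^{-1}$. Hence $\Pos(a_1 r \mu) \subseteq
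  a_1F$. By Proposition~\ref{prop:position}, a common descendant $t$
  would satisfy $\emptyset \neq \Pos(t) \subseteq a_1F \cap F$.
\end{proof}

\section{The confluence problem}
\label{sec:problem}

It remains to construct mirror rules for which we cannot decide
whether Lemma~\ref{lem:sufficient} or Lemma~\ref{lem:necessary}
applies. We start from the theorem of Novikov and Boone
\cite{Nov55,Boo59}: there is a finitely presented group $Q$ for which
it is undecidable whether a given word $q$ represents the identity. We
fix such a $Q$, translate its word problem into a question about $P$
(Section~\ref{sec:source}), and encode this question in a transfer
monoid (Section~\ref{sec:reduction}).

\subsection{An undecidable problem in $P$}
\label{sec:source}

We use Mihailova's construction \cite{Mih58} of a subgroup $K$ of $P$
with undecidable membership. Since $F$ is only a monoid, it will not
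be enough to know that a test element $w$ lies outside $K$. We need to
know that $w$ does not become invertible when it is added to $K$ as a
monoid generator. A commutator is used to arrange this.

\begin{lemma}
  \label{lem:source}
  There are words $w_1, \dots, w_k \in B^*$, generating a subgroup $K$
  of $P$, and a computable map $q \mapsto w_q \in B^*$ with the
  following properties.
  \begin{enumerate}
  \item For each $e \in B$, there is an $i$ such that $e$ is both a
    prefix and a suffix of the trace $w_i$.
  \item If $q = 1$ in $Q$, then $w_q \in K$.
  \item If $q \neq 1$ in $Q$, then $w_q^{-1}$ is not in the submonoid
    of $P$ generated by $K \cup \{w_q\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Q' = Q * \FG(x,y)$. By adding a generator for the inverse of
  each generator, we obtain a finite presentation $\langle g_0, \dots,
  g_l \mid R\rangle$ of $Q'$, with $l \ge 1$, in which all relators
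  are positive words and every element can be written effectively as a
  positive word. Given $q$, compute a positive word $z_q$ for the
  element
  \[
    [x,y]\;[q x q^{-1}, y]^{-1}
  \]
  of $Q'$, where $[\cdot,\cdot]$ denotes the commutator.

  Let $\Phi = \FG(g_0, \dots, g_l)$. For $j \in \{1,2\}$, define
  $\lambda_j : \Phi \to \FG(a_j,b_j)$ by $\lambda_j(g_i) = a_j^i\,
  b_j\, a_j^i$. In the image of a reduced word, two consecutive
  letters $b_j^{\pm 1}$ with opposite exponents are separated by
  $a_j^{\pm(i-i')}$ for some $i \neq i'$. So no $b_j$ cancels, and
  $\lambda_j$ is injective. Hence $\lambda(u,v) =
  \lambda_1(u)\lambda_2(v)$ embeds $\Phi \times \Phi$ in $P$, and it
  sends pairs of positive words to words in $B^*$. Let $w_1, \dots,
  w_k$ be the words
  \[
    \lambda(g_i,g_i) \quad (0 \le i \le l) \qquad\text{and}\qquad
    \lambda(\rho,1) \quad (\rho \in R),
  \]
  and let $w_q = \lambda(z_q,1)$.

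  Property 1 holds because the list contains $b_1 b_2$ and $a_1 b_1
  a_1\, a_2 b_2 a_2$.

  For property 2, suppose $q = 1$ in $Q$. Then $z_q = 1$ in $Q'$, so
  in $\Phi$ it is a product of elements $u \rho^{\pm 1} u^{-1}$ with
  $u \in \Phi$ and $\rho \in R$. Each pair $(u \rho^{\pm 1} u^{-1}, 1)
  = (u,u)(\rho,1)^{\pm 1}(u,u)^{-1}$ is mapped into $K$ by $\lambda$,
  and so $w_q \in K$.

  For property 3, suppose $q \neq 1$ in $Q$. Let $H$ be the group of
  upper unitriangular $3 \times 3$ integer matrices. It has generators
  $\hat{x}, \hat{y}$ whose commutator $\zeta$ is central and of
  infinite order. Form the wreath product $W = (\bigoplus_{Q} H)
  \rtimes Q$, in which $Q$ permutes the copies of $H$ by left
  multiplication of their indices. Let $\chi : \Phi \to Q' \to W$ be
  the homomorphism that is the identity on $Q$ and sends $x, y$ to
  $\hat{x}, \hat{y}$ in the copy of $H$ with index $1$. The images of
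  $qxq^{-1}$ and $y$ lie in different copies, so they commute. Thus
  $\chi(z_q)$ is the element $\zeta$ of the copy with index $1$.

  Let $C$ consist of those elements of $\bigoplus_Q H$ in which every
  coordinate is a non-negative power of $\zeta$. This is a submonoid
  of $W$ that is closed under conjugation. It contains $\chi(z_q)$ but
  not $\chi(z_q)^{-1}$. The set
  \[
    E = \{\, (u,v) \in \Phi \times \Phi \mid \chi(uv^{-1}) \in C \,\}
  \]
  is a submonoid of $\Phi \times \Phi$, because $uu'(vv')^{-1} =
  u\,(u'v'^{-1})\,u^{-1} \cdot uv^{-1}$. It contains $(g_i,g_i)^{\pm
    1}$ for all $i$, $(\rho,1)^{\pm 1}$ for all $\rho \in R$, and
  $(z_q,1)$, but it does not contain $(z_q,1)^{-1}$. Since $\lambda$
  is injective, $\lambda(E)$ is a submonoid of $P$ that contains $K
  \cup \{w_q\}$ and omits $w_q^{-1}$.
\end{proof}

\subsection{The reduction}
\label{sec:reduction}

Given $q$, write $w$ for $w_q$ and consider the mirror rule of the
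words
\begin{equation}
  \label{eq:pieces}
  u_0 = \alpha\beta, \qquad
  u_i = \alpha\,w_i\,\beta \quad (1 \le i \le k), \qquad
  u_{k+1} = \alpha\,w\,\beta\beta .
\end{equation}
We denote this rule by $\eps \to r_q$ and its transfer monoid by
$F_q$. The words $u_0, \dots, u_k$ make every element of $\alpha K
\beta$ invertible in $F_q$. If $w \in K$, this allows the final
$\beta$ to be split off from $u_{k+1}$, after which all of the words
can be taken apart letter by letter.

\begin{lemma}
  \label{lem:yes}
  If $q = 1$ in $Q$, then $F_q = G$.
\end{lemma}

\begin{proof}
  Let $U = F_q \cap F_q^{-1}$ be the group of units of $F_q$. By
  Proposition~\ref{prop:generators}, $U$ contains every $u_i$. It
  therefore contains $u_i u_0^{-1} = \alpha w_i \alpha^{-1}$ for $1
  \le i \le k$, and hence all of $\alpha K \alpha^{-1}$. By
  Lemma~\ref{lem:source}(2), $w \in K$, so $U$ contains in turn
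  \[
    \alpha w \beta = (\alpha w \alpha^{-1})\,u_0, \qquad
    \beta = (\alpha w \beta)^{-1} u_{k+1}, \qquad
    \alpha = u_0\,\beta^{-1}, \qquad
    w_i = \alpha^{-1} u_i\, \beta^{-1} \quad (1 \le i \le k).
  \]
  If $p$ is a prefix of $w_i$, then $\alpha p$ is a prefix of $u_i$,
  and so $p = \alpha^{-1}(\alpha p) \in F_q$.

  Let $e \in B$. By Lemma~\ref{lem:source}(1), there are $i$ and $p$
  such that $e$ is a prefix of $w_i$ and $w_i = pe$. Then $e \in F_q$
  and $e^{-1} = w_i^{-1} p \in F_q$. Thus $U$ contains $A$, which
  generates $G$.
\end{proof}

For the other case, we construct an action of $G$ and a set $S$ that
$F_q$ maps into itself, but that $a_1$ moves off itself. Since $G$ is
a free product, we may choose the actions of $\alpha$ and $\beta$
independently of the action of $P$.

\begin{lemma}
  \label{lem:no}
  If $q \neq 1$ in $Q$, then $a_1F_q \cap F_q = \emptyset$.
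\end{lemma}

\begin{proof}
  Let $N$ be the submonoid of $P$ generated by $K \cup \{w\}$. By
  Lemma~\ref{lem:source}(3), $w^{-1} \notin N$. Let $P$ act on the
  countable set $\Omega = P \times \Z$ by left multiplication in the
  first coordinate, and define
  \[
    S = \{1\} \times \Z_{<0}, \qquad
    T = (P \times \Z_{<0}) \cup (N \times \Z_{\ge 0}), \qquad
    T' = w^{-1}T .
  \]
  From the definitions,
  \begin{equation}
    \label{eq:sets}
    pS \subseteq T \quad (p \in P), \qquad
    w_iT = T \quad (1 \le i \le k), \qquad
    wT \subseteq T .
  \end{equation}
  In particular, $S \subseteq T \subseteq T'$. The sets $S$ and $T
  \setminus S$ are infinite. So are $T' \setminus T$ and $\Omega
  \setminus T'$, which contain $(w^{-1},j)$ and $(w^{-2},j)$,
  respectively, for all $j \ge 0$. There is therefore a permutation of
  $\Omega$ that maps
  \[
    S \text{ onto } T, \qquad
    T \setminus S \text{ onto } T' \setminus T, \qquad
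    \Omega \setminus T \text{ onto } \Omega \setminus T' .
  \]
  Let $\beta$ act as this permutation and $\alpha$ as its inverse.
  This defines an action of $G$ on $\Omega$ in which $\beta S = T$,
  $\beta T = T'$ and $\alpha T = S$.

  We check that each generator in Proposition~\ref{prop:generators}
  maps $S$ into $S$. Using (\ref{eq:sets}), we have
  \[
    u_0 S = \alpha T = S, \qquad
    u_i S = \alpha w_i T = S \quad (1 \le i \le k), \qquad
    u_{k+1} S = \alpha w T' = \alpha T = S ,
  \]
  which deals with all $u_i$ and all $u_i^{-1}$. A non-empty proper
  prefix of a word in (\ref{eq:pieces}) is either $\alpha p$, for a
  trace $p$ over $B$, or $\alpha w \beta$. For these,
  \[
    \alpha p S \subseteq \alpha T = S \qquad\text{and}\qquad
    \alpha w \beta S = \alpha w T \subseteq \alpha T = S .
  \]
  Hence $fS \subseteq S$ for all $f \in F_q$. If $a_1 f = f'$ with $f,
  f' \in F_q$, then the non-empty set $f'S$ is contained in both
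  $a_1S$ and $S$. This is impossible, since $a_1S = \{a_1\} \times
  \Z_{<0}$ is disjoint from $S$.
\end{proof}

Combining these lemmas with those of Section~\ref{sec:mirror} gives
our main result.

\begin{theorem}
  \label{thm:main}
  Confluence and local confluence are undecidable for one-rule trace
  rewriting systems. This holds even for rules of the form $\eps \to
  r$ over the fixed eight-letter trace monoid $\M$.
\end{theorem}

\begin{proof}
  The trace $r_q$ is computable from $q$. If $q = 1$ in $Q$, then
  $\eps \to r_q$ is confluent by Lemmas~\ref{lem:yes} and
  \ref{lem:sufficient}. If $q \neq 1$ in $Q$, then it is not locally
  confluent by Lemmas~\ref{lem:no} and \ref{lem:necessary}. An
  algorithm for either problem would therefore solve the word problem
  of $Q$.
\end{proof}

\section{Variations}
\label{sec:variations}

This section derives two further results from the construction. The
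first removes the empty left-hand side (Section~\ref{sec:letter}), and
the second concerns the length of joining derivations
(Section~\ref{sec:length}).

\subsection{Non-empty left-hand sides}
\label{sec:letter}

Rules with an empty left-hand side are sometimes excluded by
definition. We show that this does not restore decidability, by using
the marker itself as the left-hand side.

Every trace in $\M$ can be written uniquely as $t_0\, \delta\, t_1
\dots \delta\, t_n$, where the \emph{blocks} $t_i$ are (possibly
empty) traces over $A \cup \{\mu\}$. The marker moves freely within a
block. So if every block contains a marker, then a marker can be
brought to any place at which we want to make an insertion. We call
such a trace \emph{marked}.

Let $\eta : \M \to \M$ be the homomorphism that sends $\delta$ to
$\mu\delta$ and fixes all other letters, and let $\phi(t) =
\eta(t)\,\mu$. The map $\phi$ adds one $\mu$ to each block, so it is a
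bijection from $\M$ to the set of marked traces. It satisfies
$\phi(t_1t_2) = \eta(t_1)\,\phi(t_2)$. Given a trace $r$, we write
$\to$ for rewriting by $\eps \to r$ and $\Rightarrow$ for rewriting by
$\mu \to \phi(r)$.

\begin{proposition}
  \label{prop:marked}
  For all traces $t$ and $t''$, we have $\phi(t) \Rightarrow t''$ iff
  $t'' = \phi(t')$ for some $t'$ with $t \to t'$.
\end{proposition}

\begin{proof}
  Suppose $t = t_1t_2$ and $t' = t_1rt_2$. The first block of
  $\phi(t_2)$ contains $\mu$, so $\phi(t_2) = \mu v$ for some $v$.
  Then
  \[
    \phi(t) = \eta(t_1)\,\mu\,v \;\Rightarrow\;
    \eta(t_1)\,\eta(r)\,\mu\,v = \phi(t') .
  \]

  Conversely, suppose $\phi(t) = u \mu v$ and $t'' = u\,\phi(r)\,v$.
  Both $u\mu$ and $\mu v$ are marked, so $u\mu = \phi(t_1)$ and $\mu v
  = \phi(t_2)$ for some $t_1$ and $t_2$. By cancellation, $u =
  \eta(t_1)$. Hence $\phi(t) = \phi(t_1t_2)$, which gives $t =
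  t_1t_2$, and $t'' = \eta(t_1)\,\eta(r)\,\phi(t_2) = \phi(t_1rt_2)$.
\end{proof}

\begin{theorem}
  \label{thm:letter}
  Confluence and local confluence are undecidable for a single rule
  over $\M$ whose left-hand side is the letter $\mu$.
\end{theorem}

\begin{proof}
  Consider the rule $\mu \to \phi(r_q)$. If $q \neq 1$ in $Q$, then
  $\to$ is not locally confluent, and by
  Proposition~\ref{prop:marked}, neither is $\Rightarrow$.

  If $q = 1$ in $Q$, then $\to$ is confluent, so by
  Proposition~\ref{prop:marked} any two $\Rightarrow$-descendants of a
  marked trace are joinable. In an arbitrary trace, consider the
  maximal runs of consecutive blocks that contain $\mu$. Each run is a
  marked trace, separated from the rest by barriers. A
  $\Rightarrow$-step takes place inside a block containing $\mu$, so
  it replaces one run by a marked trace and leaves everything else
  unchanged. The runs are therefore rewritten independently, and two
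  descendants can be joined one run at a time. Hence $\Rightarrow$ is
  confluent.
\end{proof}

\subsection{Length of joining derivations}
\label{sec:length}

A natural way to approach the one-rule problem is to bound the number
of steps needed to join two immediate successors of a trace. For any
given bound, it is decidable whether all such pairs can be joined
within the bound, since the first-order theory of one-step trace
rewriting is decidable \cite{KL02}. Our last result shows that no
suitable bound can be computed from the rule.

\begin{theorem}
  \label{thm:bound}
  For every computable function $f : \mathbb{N} \to \mathbb{N}$, there
  is a confluent rule $\eps \to r$ over $\M$ such that the immediate
  successors $a_1 r \mu$ and $\mu r a_1$ of $a_1\mu$ cannot be joined
  using at most $f(|r|)$ steps from each.
\end{theorem}

\begin{proof}
  Suppose there is no such rule for some computable $f$. A trace has
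  finitely many immediate successors, so we can test whether $a_1 r_q
  \mu$ and $\mu r_q a_1$ can be joined using at most $f(|r_q|)$ steps
  from each. If $q = 1$ in $Q$, then the rule is confluent and the
  test succeeds. If $q \neq 1$ in $Q$, then the test fails by
  Lemmas~\ref{lem:no} and \ref{lem:necessary}. This solves the word
  problem of $Q$, which is a contradiction.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have shown that one rule suffices to make confluence of trace
rewriting undecidable. The rules that we use either insert a trace or
expand a single letter, and over strings all rules of these two kinds
are confluent. Table~\ref{tab:summary} places our results alongside
those in the literature.

\begin{table}[h]
  \centering\small
  \begin{tabular}{l|l|l}
    \textbf{Class of systems} & \textbf{Strings} & \textbf{Traces} \\
    \hline
    Finitely many length-reducing rules & PTIME (see \cite{Loh99}) &
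      Undecidable \cite{NO88,Loh98} \\
    Finitely many rules $\ell \to \eps$ & PTIME (see \cite{Loh99}) &
      PTIME for a fixed monoid \cite{Loh99} \\[2mm]
    One rule & Decidable \cite{Kur90,Wra92} &
      Undecidable (Theorem~\ref{thm:main}) \\
    One rule, empty left-hand side & Always confluent &
      Undecidable (Theorem~\ref{thm:main}) \\
    One rule, one-letter left-hand side & Always confluent &
      Undecidable (Theorem~\ref{thm:letter})
  \end{tabular}
  \caption{The confluence problem for strings and traces}
  \label{tab:summary}
\end{table}

The closest earlier work is that of Wrathall and Diekert \cite{WD95}.
By Theorem~\ref{thm:main}, their criteria cannot be extended to an
effective characterisation of all confluent rules. Otto \cite{Ott95}
showed that a confluent one-rule trace rewriting system need not be
strongly confluent, in contrast to the string case, and
Theorem~\ref{thm:bound} shows how long the joining derivations can be.
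For systems with several rules, Narendran and Otto \cite{NO88} proved
undecidability over one particular trace monoid, and Lohrey
\cite{Loh98} extended this to all trace monoids that are neither free
nor free commutative. Classes of systems with decidable confluence are
described in \cite{Die90,Loh98,KL02}.

Several of our tools come from combinatorial group and semigroup
theory. The subgroup $K$ is due to Mihailova \cite{Mih58}. Deducing
invertibility from the overlaps of a relator, as in
Proposition~\ref{prop:units}, goes back to Adian \cite{Adi66}, and
Proposition~\ref{prop:group} is a simple case of the wreath product
method for solving equations over groups \cite{Lev62}. The transfer
monoid is analogous to the prefix monoids of Ivanov, Margolis and
Meakin \cite{IMM01}. Words with a common first and last letter, like
those in (\ref{eq:pieces}), appear in the so-called O'Hare monoid,
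whose units are computed from a submonoid of a free group by Gray and
Ru\v{s}kuc \cite{GR21}. The proof of Lemma~\ref{lem:no} is a ping-pong
argument.

Some questions remain. We have not tried to minimise the alphabet, and
we do not know exactly which trace monoids have a decidable one-rule
confluence problem. Our reduction shows that the non-confluent rules
are not recursively enumerable, but does not determine whether the
confluent ones are. Finally, our rules never terminate, so the results
say nothing about one-rule systems that are known to be terminating.

\end{document}
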